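\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{plain}
\newcounter{theoremintro}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theoremi}[theoremintro]{Theorem}
\newtheorem{corollaryi}[theoremintro]{Corollary}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\curvearrowright}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
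\De\operatorname{cap}{\cp}{cap}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\cost}{cost}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Group extensions preserve the uniform Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an essentially free action $G \act X$ of a countable amenable group has the uniform Rokhlin property as soon as its restriction to an infinite normal, or merely commensurated, subgroup has it. If the restriction also has comparison then so does $G \act X$, which is then almost finite provided that its mean dimension is zero. This extends Naryshkin's theorem on group extensions to subgroups that act with positive, even infinite, mean dimension. In particular, for a subgroup of infinite index, finiteness of its mean dimension is enough. For all s-normal subgroups we give a necessary and sufficient condition for the uniform Rokhlin property to pass to the whole group.
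\end{abstract}


\maketitle

\section{Introduction}

The Ornstein--Weiss lemma produces Rokhlin towers for every free measure-preserving action of an amenable group. For a continuous action $G \act X$ on a compact metrizable space one wants open towers which work for all invariant measures at once. The action has the \emph{uniform Rokhlin property} (URP), introduced by Niu \cite{Niu22}, if there are finite families of disjoint open towers with F{\o}lner shapes whose complement is uniformly small in measure. It is \emph{almost finite}, in the sense of Matui \cite{Mat12} and Kerr \cite{Ker20}, if moreover the levels can be made small in diameter and the complement can be moved piecewise into a small proportion of the levels.

For free actions, almost finiteness is the conjunction of three conditions: URP, comparison, and mean dimension zero (see \cite[Theorem A]{KerSza20} and \cite[Theorem 1.3]{Nar24}). The first two remain useful when the third fails. They imply the sharp shift embedding theorem \cite{Nar24} and, for minimal actions, they bound the radius of comparison of $C(X) \rtimes G$ by half the mean dimension \cite{Niu22}.

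Naryshkin \cite{Nar23} proved that a free action of $G$ is almost finite whenever its restriction to an infinite normal subgroup $H$ is almost finite. This recovered the theorem of Kerr and Naryshkin \cite{KerNar21} on elementary amenable groups, and the method was carried to certain non-normal subgroups in \cite{NarPet24}. Recently Glasner and Liu \cite{GlaLiu26} showed that all free actions of countably infinite amenable groups with the topological small boundary property, in particular those on finite-dimensional spaces, are almost finite. In each of these results the small boundary property, and with it URP, is available from the start, and the work goes into comparison. The towers of $G$ in \cite{Nar23}, for instance, exist because sets with small boundary for $H$ have small boundary for $G$. This requires $H$ to act with mean dimension zero, which is far from necessary for the almost finiteness of $G \act X$.

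Our main result removes this restriction. Recall that $H \le G$ is \emph{commensurated} if $H \cap gHg^{-1}$ has finite index in $H$ for all $g \in G$. Normal subgroups are commensurated.

\begin{theoremi}\label{MainThm}
Let $G \act X$ be an essentially free action of a countable amenable group on a compact metrizable space, and let $H \le G$ be an infinite commensurated subgroup such that $H \act X$ has URP.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The action $G \act X$ has URP.
\item If $H \act X$ has comparison, then $G \act X$ has comparison.
\item If $H \act X$ has comparison and $\mdim(G \act X) = 0$, then $G \act X$ is almost finite.
\end{enumerate}
\end{theoremi}

A free almost finite action of $H$ has URP, comparison and the small boundary property, and the last of these forces $\mdim(G \act X) = 0$. Thus Theorem \ref{MainThm} contains \cite[Theorem A]{Nar23}. The heart of the theorem is (i). A class of groups closed under extensions also appears in \cite[Theorem D]{Nar24}, but the hypothesis there concerns the action of the whole group and already implies URP. As far as we know, towers for $G$ have not previously been obtained from those of a subgroup of positive mean dimension.

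When $H$ has infinite index, it is enough to make assumptions on $H \act X$ alone.

\begin{corollaryi}\label{FiniteMdim}
Let $G \act X$ be an essentially free action of a countable amenable group on a compact metrizable space, and let $H$ be an infinite commensurated subgroup of infinite index. If $H \act X$ has URP, comparison, and finite mean dimension, then $G \act X$ is almost finite.
\end{corollaryi}

The assumptions on towers and comparison hold, for example, whenever $H \act X$ has a free finite-dimensional factor. This factor does not have to carry an action of $G$.

\begin{corollaryi}\label{FactorCor}
Let $G \act X$ be a free action of a countable amenable group on a compact metrizable space. Suppose that $G$ has an infinite commensurated subgroup $H$ such that $H \act X$ factors onto a free action of $H$ on a finite-dimensional compact metrizable space. Then $G \act X$ is almost finite if and only if $\mdim(G \act X) = 0$, and it embeds into $([0,1]^M)^G$ if $\mdim(G \act X) < M/2$. If $G \act X$ is minimal, then the radius of comparison of $C(X) \rtimes G$ is at most $\frac12\mdim(G \act X)$, and $C(X) \rtimes G$ is $\mathcal{Z}$-stable when the mean dimension is zero.
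\end{corollaryi}

Theorem \ref{MainThm}(i) is a special case of an exact criterion, which assumes no freeness in advance. A subgroup $H \le G$ is \emph{s-normal} \cite{PetTho11} if $H \cap gHg^{-1}$ is infinite for all $g \in G$. We say that $H$ has URP \emph{relative to $G$} if it has towers as in the definition of URP whose complement is small for the $G$-invariant measures only (Definition \ref{URPdef}).

\begin{theoremi}\label{Criterion}
Let $G \act X$ be an action of a countable amenable group on a compact metrizable space and let $H \le G$ be s-normal. Then $G \act X$ has URP if and only if the following two conditions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H$ has URP relative to $G$.
\item If $g \ne e$ commutes with a finite index subgroup of $H \cap gHg^{-1}$, then the set of fixed points of $g$ is null for every $G$-invariant probability measure.
\end{enumerate}
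\end{theoremi}

The proof treats one element $g$ at a time, and looks for continuous functions which distinguish most points $x$ from $gx$ while taking only the values $0$ and $1$ on most of the space. If $g$ has infinitely many conjugates under $H \cap gHg^{-1}$, then functions adapted to the towers of $H$ already do this. Otherwise $g$ has an infinite centralizer in $H$. It is then enough to distinguish $x$ from $gx$ on a sparse set, since the centralizer carries this information to most other points.

The assumption that $H$ has towers cannot be omitted from these results, even for abelian groups (Remark \ref{ExampleRem}). We do not know whether it can be omitted when $G \act X$ is free and minimal, which is essentially \cite[Problem F]{Nar24}. Nor have we been able to decide whether Theorem \ref{MainThm}(i) holds for arbitrary infinite subgroups.

\section{Preliminaries}

Throughout, $G$ is a countable discrete amenable group acting by homeomorphisms on a nonempty compact metrizable space $X$, and $M_G(X)$ is the set of invariant Borel probability measures. We write $\mu(f) = \int f\,d\mu$, and for a Borel set $A$ we put
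\[
\cp(A) = \sup_{\mu \in M_G(X)} \mu(A).
\]
The action is \emph{essentially free} if $\cp(\Fix(g)) = 0$ for all $g \ne e$. A nonempty finite set $S \subset G$ is \emph{$(K,\eps)$-invariant} if $\abs{KS \setminus S} < \eps\abs{S}$. In an infinite group, sufficiently invariant sets are arbitrarily large.

For a bounded upper semicontinuous function $f$, the map $\mu \mapsto \mu(f)$ is upper semicontinuous and so attains its maximum on $M_G(X)$. We use two standard consequences.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If such functions $f_n$ decrease to a bounded function $f$, then $\max_\mu \mu(f_n) \to \max_\mu \mu(f)$. In particular, every closed set $A$ has closed neighbourhoods $A'$ with $\cp(A')$ arbitrarily close to $\cp(A)$.
\item\label{F2} If $\mu(f) < c$ for all $\mu \in M_G(X)$, then $\sum_{s \in S} f(sx) < c\abs{S}$ for all $x \in X$ and all sufficiently invariant $S$.
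\end{enumerate}

\begin{definition}\label{URPdef}
A \emph{castle} is a finite family $\{(S_i,V_i)\}$ of finite \emph{shapes} $S_i \subset G$ and open \emph{bases} $V_i \subset X$ such that the \emph{levels} $sV_i$, $s \in S_i$, are pairwise disjoint. Its \emph{remainder} is the closed set $R = X \setminus \bigsqcup_i S_iV_i$. A subgroup $H \le G$ has \emph{URP relative to $G$} if for every finite $K \subset H$ and $\eps > 0$ there is a castle with $(K,\eps)$-invariant shapes contained in $H$ and with $\cp(R) < \eps$. When this holds for $H = G$, the action has \emph{URP}.
\end{definition}

By \ref{F1}, we may always shrink the bases so that the levels have pairwise disjoint closures. Since $M_G(X) \subset M_H(X)$, URP for $H \act X$ implies URP relative to $G$.

\begin{definition}
Let $U_1,\dots,U_n$ and $V_1,\dots,V_m$ be open sets. We write $\sum_i [U_i] \precsim_G \sum_j [V_j]$ if for all compact sets $K_i \subset U_i$ there are finitely many open sets $O_{i,l}$, elements $g_{i,l} \in G$ and indices $j(i,l)$ such that $K_i \subset \bigcup_l O_{i,l}$ for each $i$, and for each $j$ the sets $g_{i,l}O_{i,l}$ with $j(i,l) = j$ are pairwise disjoint subsets of $V_j$. This is the usual preorder on the type semigroup; it is transitive and compatible with addition. The action has \emph{comparison} if $[U] \precsim_G [V]$ whenever $U,V$ are open and $\mu(U) < \mu(V)$ for all $\mu \in M_G(X)$.

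The action is \emph{almost finite} \cite[Definition 8.2]{Ker20} if for every finite $K \subset G$ and $\eps > 0$ there is a castle with $(K,\eps)$-invariant shapes and levels of diameter less than $\eps$, together with sets $S_i' \subset S_i$ with $\abs{S_i'} < \eps\abs{S_i}$, such that $[O] \precsim_G [\bigsqcup_i S_i'V_i]$ for some open neighbourhood $O$ of the remainder.
\end{definition}

\begin{definition}
For a finite open cover $\cU$ of $X$, let $D(\cU)$ be the least $d$ such that $\cU$ has a finite open refinement in which every point belongs to at most $d+1$ sets. The function $D$ is monotone under refinement and subadditive under joins. Put $\cU^S = \bigvee_{s \in S} s^{-1}\cU$. The ratio $D(\cU^S)/\abs{S}$ converges as $S$ becomes more and more invariant, and the \emph{mean dimension} $\mdim(G \act X)$ is the supremum of these limits over $\cU$ \cite{LinWei00}.
\end{definition}

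The next lemma is a variant of a counting lemma from \cite[Section 3.1]{Nar24}.

\begin{lemma}\label{Pointwise}
If $U_i$ and $V_j$ are open sets with $\sum_{i=1}^n 1_{U_i} \le \sum_{j=1}^m 1_{V_j}$, then $\sum_i [U_i] \precsim_G \sum_j [V_j]$.
\end{lemma}

\begin{proof}
We show by induction on $m$ that if $K_i$ are compact and $\sum_i 1_{K_i} \le \sum_j 1_{V_j}$, then there are open sets $O_{i,j} \subset V_j$, pairwise disjoint for each fixed $j$, with $K_i \subset \bigcup_j O_{i,j}$. For $m = 0$ all $K_i$ are empty. For $m \ge 1$, compactness gives open sets $N_i \supset K_i$ with $\sum_i 1_{\overline{N_i}} \le \sum_j 1_{V_j}$. Put
\[
O_{i,m} = (V_m \cap N_i) \setminus \bigcup_{l<i} \overline{N_l}, \qquad K_i' = K_i \setminus O_{i,m}.
\]
If $x \in V_m$ and $l$ is the least index with $x \in \overline{N_l}$, then $x \notin K_l'$. Hence $\sum_i 1_{K_i'} \le \sum_{j<m} 1_{V_j}$, and the inductive hypothesis applies.
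\end{proof}

Let $\cL$ be the set of bounded lower semicontinuous functions $X \to \Zb_{\ge 0}$. These are exactly the finite sums of indicators of open sets. By Lemma \ref{Pointwise}, we may regard $\precsim_G$ as a preorder on $\cL$ which extends the pointwise order, is compatible with addition, and satisfies $a \precsim_G a \circ g$ for all $g \in G$.

\begin{lemma}\label{Multisets}
Suppose that $G$ is infinite and $G \act X$ has URP and comparison. Let $a,b \in \cL$, and let $\bar a \ge a$ be a bounded upper semicontinuous function with $\mu(\bar a) < \mu(b)$ for all $\mu \in M_G(X)$. Then $a \precsim_G b$.
\end{lemma}

\begin{proof}
Fix an integer $n \ge \max(1,\max a)$ and $\gamma \in (0,1)$ with $\mu(\bar a - b) < -\gamma$ for all $\mu \in M_G(X)$. By URP, \ref{F1} and \ref{F2}, there is a castle $\{(S_i,V_i)\}$ with
\[
\abs{S_i} \ge n/\gamma, \qquad \sum_{s \in S_i} (b-a)\circ s \ge \gamma\abs{S_i},
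\]
whose remainder has an open neighbourhood $O$ with $\cp(O) < \gamma/4n$. Let $k_i = \floor{\gamma\abs{S_i}/n}$, so that $k_i \ge \gamma\abs{S_i}/2n$. A set consisting of $k_i$ levels from the $i$th tower, for every $i$, has measure greater than $\gamma/4n$ for all $\mu \in M_G(X)$. Thus $1_O \precsim_G \sum_i k_i 1_{V_i}$ by comparison, and
\begin{align*}
a \le n1_O + \sum_i\sum_{s \in S_i} a1_{sV_i}
&\precsim_G \sum_i 1_{V_i}\Big(nk_i + \sum_{s \in S_i} a \circ s\Big) \\
&\le \sum_i 1_{V_i}\sum_{s \in S_i} b \circ s \precsim_G \sum_i\sum_{s \in S_i} b1_{sV_i} \le b. \qedhere
\end{align*}
\end{proof}

\section{Separable elements}

In this section we reduce URP to a property of individual group elements.

\begin{definition}
Let $g \in G \setminus \{e\}$. A \emph{$g$-colouring} is a finite family $U_1,\dots,U_q$ of pairwise disjoint open sets with $gU_l \cap U_l = \emptyset$ for all $l$. Points of $U_l$ have \emph{colour} $l$, and the \emph{defect} of the colouring is $\cp(X \setminus \bigcup_l U_l)$. The element $g$ is \emph{separable} if there are $g$-colourings of arbitrarily small defect.
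\end{definition}

Given finitely many separable elements, by intersecting their colourings we obtain one family of arbitrarily small defect which is a colouring for each of them.

For a finite tuple $u = (u_1,\dots,u_m)$ of continuous functions $X \to [0,1]$, put
\begin{align*}
\cost(u) &= \sup_{\mu \in M_G(X)} \sum_{i=1}^m \mu(\{0 < u_i < 1\}), \\
\Fix_u(g) &= \{x \in X : u(tgx) = u(tx) \text{ for all } t \in G\}.
\end{align*}
Thus $\Fix_u(g)$ is the preimage of the set of fixed points of $g$ in the factor generated by $u$. In particular,
\begin{equation}\label{FixRules}
\Fix_u(c^{-1}gc) = c^{-1}\Fix_u(g), \qquad \Fix_u(g) \cap \Fix_u(g') \subset \Fix_u(g^{-1}g').
\end{equation}

The point of the next lemma is that the estimate does not depend on how many translates of $u$ are needed to tell $x$ from $gx$.

\begin{lemma}\label{Rounding}
For every $g \ne e$, every tuple $u$ and every $\eps > 0$ there is a $g$-colouring of defect less than $\cp(\Fix_u(g)) + \cost(u) + \eps$.
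\end{lemma}

\begin{proof}
By \ref{F1} there are a finite set $T \subset G$ and $\eta > 0$ such that the closed set
\[
A = \{x : \abs{u_i(tgx) - u_i(tx)} \le \eta \text{ for all } i \text{ and all } t \in T\}
\]
satisfies $\cp(A) < \cp(\Fix_u(g)) + \eps$. Choose pairwise disjoint finite sets $P_t \subset (0,1)$, $t \in T$, each of which cuts $[0,1]$ into intervals of length less than $\eta$. Let $N$ be the closed set of all $x$ such that $u_i(tx) \in P_t$ for some $i$ and $t$. Since the sets $P_t$ are disjoint, every $\mu \in M_G(X)$ satisfies
\[
\mu(N) \le \sum_i \sum_{t \in T} \mu(u_i^{-1}(P_t)) \le \cost(u).
\]
Colour a point $x \notin A \cup N$ by recording, for all $i$ and $t \in T$, the component of $[0,1] \setminus P_t$ which contains $u_i(tx)$. The colour is locally constant and takes finitely many values. If $x$ and $gx$ had the same colour, then $x$ would lie in $A$.
\end{proof}

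Next we bound the number of colours independently of the defect. This plays the role of the cover reduction procedure in \cite{Nar24}. The function $\tau$ in the proof is the one used by Lindenstrauss in \cite{Lin99}.

\begin{lemma}\label{Bounded}
Let $g \ne e$ and suppose that every nontrivial element of $\langle g \rangle$ is separable. Then there is a number $q_g$ such that there are $g$-colourings with $q_g$ colours and arbitrarily small defect.
\end{lemma}

\begin{proof}
Suppose first that $g$ has finite order $q$. Take a common colouring for $g,\dots,g^{q-1}$ of defect less than $\delta$. Let $V$ be the open set of points $x$ such that all the points $g^jx$ are coloured and $x$ has the least colour among them. Then $V,gV,\dots,g^{q-1}V$ is a $g$-colouring of defect less than $q\delta$.

Now let $g$ have infinite order. We show that three colours suffice. Fix integers $m,L \ge 1$ and $\delta > 0$, and take a common colouring $U_1,\dots,U_q$ for $g,\dots,g^L$ whose uncoloured set $R$ has $\cp(R) < \delta$. Consider the closed set
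\[
E = X \setminus \bigcup_{l' < l}\ \bigcup_{\abs{j} \le L} (U_l \cap g^{-j}U_{l'}).
\]
If $1 \le j \le L$ and $x, g^jx \notin R$, then these two points have different colours, and the one with the larger colour is not in $E$. So the sets $g^j(E \setminus R)$, $0 \le j \le L$, are disjoint and $\cp(E) < \delta + 1/L$. From a point outside $E$ one reaches a point of smaller colour by applying some $g^j$ with $\abs{j} \le L$. Hence every $x$ satisfies $g^jx \in E$ for some $\abs{j} \le qL$. Applying this to $g^{qL}x$, we also find such a $j$ with $0 \le j \le 2qL$.

Choose a closed neighbourhood $E'$ of $E$ with $\cp(E') < \delta + 1/L$, and a continuous function $\varphi \colon X \to [0,1]$ which equals $1$ on $E$ and vanishes outside $E'$. The terms of the series
\[
\tau(x) = \sum_{n \ge 0} \prod_{j=0}^n \big(1 - \varphi(g^jx)\big)
\]
vanish for $n \ge 2qL$, so $\tau$ is continuous. Moreover $\tau(gx) = \tau(x) - 1$ for $x \notin E'$.

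Let $\theta \in (1/3,2/3)$ be irrational and let $P = \{x : 3\theta\tau(x) \in \Zb\}$. Colour a point $x \notin E' \cup P$ by that one of the arcs $(0,\frac13)$, $(\frac13,\frac23)$, $(\frac23,1)$ of $\Rb/\Zb$ which contains $\theta\tau(x)$. This is a $g$-colouring. Let $P_0 = P \setminus \bigcup_{j=0}^{m-1} g^{-j}E'$. Since $\theta$ is irrational, the sets $g^jP_0$, $0 \le j < m$, are pairwise disjoint. The defect is therefore at most
\[
\cp(E' \cup P) \le \frac1m + m\Big(\delta + \frac1L\Big),
\]
which can be made arbitrarily small.
\end{proof}

With a bounded number of colours, constructions on zero-dimensional spaces can be transferred to $X$.

\begin{lemma}\label{Transfer}
Let $H \le G$ be a subgroup whose nontrivial elements are all separable. Then there are a zero-dimensional compact metrizable $G$-space $\Omega$, a nonempty closed $G$-invariant set $Y \subset \Omega$ on which $H$ acts freely, and $G$-equivariant Borel maps $\omega_n \colon X \to \Omega$, such that
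\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cp(\partial\,\omega_n^{-1}(A)) \to 0$ for every clopen set $A \subset \Omega$;
\item for every continuous function $\psi \colon \Omega \to \Rb$,
\[
\limsup_{n \to \infty} \sup_{\mu \in M_G(X)} \mu(\psi \circ \omega_n) \le \sup_{\nu \in M_G(Y)} \nu(\psi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $q_h$ as in Lemma \ref{Bounded}, put $\Omega = \prod_{h \in H \setminus \{e\}} \{1,\dots,q_h\}^G$, with the action $(gy)_h(t) = y_h(tg)$, and
\[
Y = \{y \in \Omega : y_h(ht) \ne y_h(t) \text{ for all } h \in H \setminus \{e\},\ t \in G\}.
\]
The group $H$ acts freely on $Y$ because $(hy)_h(e) \ne y_h(e)$. For every $n$ and $h$ choose an $h$-colouring with $q_h$ colours whose uncoloured set $R_{n,h}$ has $\cp(R_{n,h}) < 1/n$. Let $c_{n,h}(x)$ be the colour of $x$, with $c_{n,h} = 1$ on $R_{n,h}$, and set $\omega_n(x)_h(t) = c_{n,h}(tx)$.

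A clopen set $A$ depends on finitely many coordinates $(h,t)$, and the boundary of $\omega_n^{-1}(A)$ is contained in the union of the corresponding sets $t^{-1}R_{n,h}$. This gives (i). The preimage under $\omega_n$ of the clopen set $\{y : y_h(ht) = y_h(t)\}$ is contained in $t^{-1}R_{n,h} \cup (ht)^{-1}R_{n,h}$. Hence, for any $\mu_n \in M_G(X)$, every weak$^*$ limit point of the measures $(\omega_n)_*\mu_n$ is a $G$-invariant probability measure supported on $Y$. This shows that $Y$ is nonempty and gives (ii).
\end{proof}

For $H = G$ and free actions, the following is a close relative of \cite[Theorem C]{Nar24}.

\begin{proposition}\label{SepURP}
A subgroup $H \le G$ has URP relative to $G$ if and only if all its nontrivial elements are separable.
\end{proposition}

\begin{proof}
Let $h \in H \setminus \{e\}$ and take a castle with $(\{h\},\eps)$-invariant shapes and $\cp(R) < \eps$. The levels $sV_i$ with $s, hs \in S_i$ form an $h$-colouring of defect less than $2\eps$.

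Conversely, take $\Omega$, $Y$ and $\omega_n$ from Lemma \ref{Transfer}, and fix a finite set $K \subset H$ and $\eps > 0$. Free actions of amenable groups on zero-dimensional compact metrizable spaces have URP \cite[Theorem 5.6]{KerSza20}. So there is a castle $\{(S_i,A_i)\}$ in $Y$ with $(K,\eps)$-invariant shapes $S_i \subset H$ whose remainder has measure less than $\eps/2$ for all $\nu \in M_H(Y)$. By \ref{F1} we may take the bases $A_i$ clopen in $Y$. Choose clopen sets $\tilde A_i \subset \Omega$ with $\tilde A_i \cap Y = A_i$ such that the sets $s\tilde A_i$, $s \in S_i$, are still pairwise disjoint, and let $V_i$ be the interior of $\omega_n^{-1}(\tilde A_i)$. Then $\{(S_i,V_i)\}$ is a castle in $X$, and its remainder is contained in
\[
\omega_n^{-1}\Big(\Omega \setminus \bigsqcup_i S_i\tilde A_i\Big) \cup \bigcup_i S_i\,\partial\,\omega_n^{-1}(\tilde A_i).
\]
By Lemma \ref{Transfer}, $\cp(R) < \eps$ for large $n$.
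\end{proof}

\section{Main results}

We need one covering lemma before the main step.

\begin{lemma}\label{Covering}
Let $H \le G$ be a subgroup whose nontrivial elements are all separable, let $K \subset H$ and $W \subset G$ be nonempty finite sets, and let $\eps > 0$. Then there is a closed set $Z \subset X$ such that $\cp(Z) < 2/(\eps\abs{K})$ and
\begin{equation}\label{CoverIneq}
\frac{1}{\abs{W}}\sum_{w \in W} \mu(X \setminus K^{-1}wZ) < 2\eps \quad \text{for all } \mu \in M_G(X).
\end{equation}
\end{lemma}

\begin{proof}
Take $\Omega$, $Y$ and $\omega_n$ from Lemma \ref{Transfer}. Since $H$ acts freely on $Y$, there is a clopen partition $Y = A_1 \sqcup \dots \sqcup A_r$ such that, for each $j$ and each $w \in W$, the sets $k^{-1}wA_j$, $k \in K$, are pairwise disjoint. Put $B_0 = \emptyset$. Given $B_{j-1}$, let $B_j$ be obtained by adding to it all $y \in A_j$ for which at least $\eps\abs{K}\abs{W}$ pairs $(k,w) \in K \times W$ satisfy $k^{-1}wy \notin K^{-1}wB_{j-1}$. These sets are clopen in $Y$. Let $B = B_r$ and $\nu \in M_G(Y)$. By the choice of $A_j$,
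\[
\sum_{w \in W} \big(\nu(K^{-1}wB_j) - \nu(K^{-1}wB_{j-1})\big) \ge \eps\abs{K}\abs{W}\,\nu(B_j \setminus B_{j-1}).
\]
Summing over $j$ gives $\nu(B) \le 1/(\eps\abs{K})$.

For every $y \in Y$, fewer than $\eps\abs{K}\abs{W}$ pairs satisfy $k^{-1}wy \notin K^{-1}wB$. Indeed, if $y \in B$ there are no such pairs, and otherwise $y$ was rejected when its turn came. Integrating over $y$, we get
\[
\frac{1}{\abs{W}}\sum_{w \in W} \nu(Y \setminus K^{-1}wB) \le \eps.
\]
Choose a clopen set $\tilde B \subset \Omega$ with $\tilde B \cap Y = B$. By Lemma \ref{Transfer}, the closure $Z$ of $\omega_n^{-1}(\tilde B)$ has the required properties for large $n$.
\end{proof}

\begin{proposition}\label{OneElement}
Let $H \le G$ be a subgroup whose nontrivial elements are all separable. Let $g \in G \setminus \{e\}$ be such that $C = H \cap gHg^{-1}$ is infinite, and let $C_0$ be the centralizer of $g$ in $C$. If $[C:C_0] = \infty$ or $\cp(\Fix(g)) = 0$, then $g$ is separable.
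\end{proposition}

\begin{proof}
\emph{Case 1: $[C:C_0] = \infty$.} Fix $m \ge 2$ and $\delta > 0$. Choose $c_1,\dots,c_m \in C$ such that the conjugates $g_i = c_i^{-1}gc_i$ are distinct. Since $g^{-1}c_i^{-1}g \in H$, we have $g^{-1}g_i \in H$. So the elements $g_i^{-1}g_j$, $i \ne j$, belong to $H \setminus \{e\}$. Take a common colouring $U_1,\dots,U_q$ for these elements whose uncoloured set has an open neighbourhood $O$ with $\cp(O) < \delta$. The sets $U_l \setminus O$ are compact, so there are continuous functions $u_l \colon X \to [0,1]$ which equal $1$ on $U_l \setminus O$ and vanish outside $U_l$. Let $u = (u_1,\dots,u_q)$. The sets $\{0 < u_l < 1\}$ are disjoint subsets of $O$, so $\cost(u) < \delta$.

If $x \notin O$, then $u_l(x) = 1$ for some $l$, and $u_l(g_i^{-1}g_jx) = 0$ for $i \ne j$. Thus $\Fix_u(g_i^{-1}g_j) \subset O$. By \eqref{FixRules}, the sets $\Fix_u(g_i)$ are translates of $\Fix_u(g)$ and are pairwise disjoint outside $O$. It follows that
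\[
\cp(\Fix_u(g)) \le 1/m + \delta.
\]
As $m$ and $\delta$ were arbitrary, $g$ is separable by Lemma \ref{Rounding}.

\emph{Case 2: $[C:C_0] < \infty$.} Now $C_0$ is infinite and $\cp(\Fix(g)) = 0$. Fix $\eps > 0$. Choose a closed neighbourhood $N$ of $\Fix(g)$ with $\cp(N) < \eps^2$ and, by \ref{F2}, a nonempty finite set $W \subset G$ with
\begin{equation}\label{Window}
\abs{\{w \in W : wx \in N\}} \le \eps^2\abs{W} \quad \text{for all } x \in X.
\end{equation}
The closure of $X \setminus N$ contains no fixed point of $g$. By compactness there are $m \ge 1$ and a continuous map $\rho \colon X \to [0,1]^m$ with $\rho(gx) \ne \rho(x)$ for all $x \notin N$.

Next choose a finite set $K \subset C_0$ with $\abs{K} > 4m\abs{W}/\eps^2$, and let $Z$ be given by Lemma \ref{Covering} for $K$, $W$ and $\eps$. Then
\[
\cp(WZ \cup gWZ) < \frac{4\abs{W}}{\eps\abs{K}} < \frac{\eps}{m}.
\]
So there is a continuous function $\varphi \colon X \to [0,1]$ which equals $1$ on $WZ \cup gWZ$ and satisfies $\cp(\{\varphi > 0\}) < \eps/m$. The tuple $u = \varphi\rho$ has $\cost(u) < \eps$.

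Suppose that $kx \in wZ \setminus N$ for some $k \in K$ and $w \in W$. Since $k$ commutes with $g$,
\[
u(kgx) = u(gkx) = \rho(gkx) \ne \rho(kx) = u(kx),
\]
and hence $x \notin \Fix_u(g)$. Thus, for every $w \in W$,
\[
\Fix_u(g) \subset (X \setminus K^{-1}wZ) \cup K^{-1}(wZ \cap N).
\]
Let $\mu \in M_G(X)$. By \eqref{Window} we have $\sum_{w \in W} \mu(wZ \cap N) \le \eps^2\abs{W}\mu(Z)$. Averaging over $w$ and using \eqref{CoverIneq}, we obtain
\[
\mu(\Fix_u(g)) \le 2\eps + \abs{K}\eps^2\mu(Z) \le 4\eps.
\]
Lemma \ref{Rounding} now gives a $g$-colouring of defect less than $6\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Criterion}]
If $G \act X$ has URP, then all nontrivial elements of $G$ are separable by Proposition \ref{SepURP}. The same proposition gives (a), and (b) holds because a $g$-colouring leaves every fixed point of $g$ uncoloured.

Conversely, (a) implies that the nontrivial elements of $H$ are separable. By (b) and Proposition \ref{OneElement}, so are all nontrivial elements of $G$. Hence $G \act X$ has URP by Proposition \ref{SepURP}.
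\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
An infinite commensurated subgroup is s-normal, so (i) follows from Theorem \ref{Criterion}.

For (ii) we follow the averaging argument of \cite{Nar23}. Semicontinuous counting functions replace the small boundary property used there. Let $U$ and $B$ be open sets with $\mu(U) < \mu(B)$ for all $\mu \in M_G(X)$. It suffices to show that every compact subset of $U$ has an open neighbourhood $A$ with $1_A \precsim_G 1_B$. Choose $A$ with $\overline{A} \subset U$. By \ref{F2} there are a finite set $F \subset G$, of cardinality $m$ say, and $\gamma > 0$ such that
\begin{equation}\label{Averaged}
\frac1m\sum_{g \in F} (1_B - 1_{\overline{A}})\circ g \ge \gamma.
\end{equation}
The subgroup $C = H \cap \bigcap_{g \in F} gHg^{-1}$ has finite index in $H$. Every measure in $M_C(X)$ is bounded above by $[H:C]$ times a measure in $M_H(X)$, namely its average over the cosets. Consequently, by Proposition \ref{SepURP} applied first to $H \act X$ and then to $C \act X$, the latter action has URP.

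Fix $0 < \eps < \gamma/4m$. Take a castle $\{(S_i,V_i)\}$ with $S_i \subset C$ and $\abs{S_i} > 1/\eps$, whose levels have pairwise disjoint closures, and whose remainder has an open neighbourhood $O$ with $\lambda(\overline{O}) < \eps$ for all $\lambda \in M_C(X)$. Define $a,b \in \cL$ by
\[
a = 1_O + \sum_i 1_{V_i}\ceil[\Big]{\frac1m\sum_{s \in S_i} 1_A \circ s}, \qquad
b = \sum_i 1_{V_i}\floor[\Big]{\frac1m\sum_{s \in S_i} 1_B \circ s}.
\]
Moving the levels of each tower to its base shows that $1_A \precsim_G ma$ and $mb \precsim_G 1_B$. The function
\[
\bar a = 1_{\overline{O}} + \sum_i 1_{\overline{V_i}}\Big(1 + \frac1m\sum_{s \in S_i} 1_{\overline{A}} \circ s\Big)
\]
is upper semicontinuous and $\bar a \ge a$. For $\lambda \in M_C(X)$ we have $\sum_i \lambda(\overline{V_i}) \le \eps$, and therefore
\begin{equation}\label{TwoBounds}
\lambda(\bar a) \le \frac{\lambda(\overline{A})}{m} + 2\eps, \qquad \lambda(b) \ge \frac{\lambda(B)}{m} - 2\eps.
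\end{equation}
If $\nu \in M_H(X)$ and $g \in F$, then $g_*\nu$ is invariant under $gHg^{-1} \supset C$. Applying \eqref{TwoBounds} to these measures and using \eqref{Averaged}, we get
\[
\nu\Big(\sum_{g \in F} b \circ g\Big) - \nu\Big(\sum_{g \in F} \bar a \circ g\Big) \ge \gamma - 4m\eps > 0.
\]
Lemma \ref{Multisets} for $H \act X$ gives the middle step in
\[
1_A \precsim_G ma \precsim_G \sum_{g \in F} a \circ g \precsim_H \sum_{g \in F} b \circ g \precsim_G mb \precsim_G 1_B,
\]
which proves (ii).

For free actions, (iii) follows from (i) and (ii) by the characterization recalled in the introduction. We include the argument, which goes back to \cite{Lin99} and \cite{KerSza20}, to show that freeness is not needed. We first claim that for all $\eps,\delta > 0$ there are finitely many disjoint open sets of diameter less than $\eps$ whose union has complement $Q$ with $\cp(Q) < 2\delta$.

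Let $\cU$ be a finite open cover by sets of diameter less than $\eps$. Since the mean dimension is zero, by (i) there is a castle $\{(S_i,V_i)\}$ with $D(\cU^{S_i}) \le \delta\abs{S_i}$ and $\cp(R) < \delta$. Fix one of its towers $(S,V)$. Let $\cW$ be a finite open refinement of $\cU^S$ in which each point lies in at most $\delta\abs{S} + 1$ sets, and let $(p_W)_{W \in \cW}$ be a subordinate partition of unity. Choose distinct primes $r_{s,W}$ for $s \in S$ and $W \in \cW$. Let $V_{s,W}$ be the open set of all $x \in V$ for which $W$ is the unique maximizer of $W' \mapsto r_{s,W'}\,p_{W'}(x)$. The sets $sV_{s,W}$ are pairwise disjoint, and each lies in a member of $\cU$.

Given $x \in V$, form a multigraph on the members of $\cW$ that contain $x$ as follows: for each $s$ whose maximizer at $x$ is not unique, join two of the maximizers by an edge. A cycle in this multigraph would give a nontrivial multiplicative relation among the primes. So it is a forest and has at most $\delta\abs{S}$ edges. Hence the part of $SV$ not covered by the sets $sV_{s,W}$ has measure at most $\delta\mu(SV)$ for every $\mu \in M_G(X)$. Doing this in every tower proves the claim.

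Now fix a finite set $K \subset G$ and $\eps \in (0,1)$. Take a new castle $\{(S_i,V_i)\}$ with $(K,\eps)$-invariant shapes, $\abs{S_i} > 2/\eps$ and $\cp(R) < \eps/8$. Apply the claim with $2\delta\sum_i \abs{S_i}^2 < \eps/8$. Remove $S_i^{-1}Q$ from $V_i$, and split what is left according to which of the open sets from the claim contains $sx$, for each $s \in S_i$. The resulting castle has the same shapes, its levels have diameter less than $\eps$, and its remainder has an open neighbourhood $O$ with $\cp(O) < \eps/4$. In each shape $S$ choose a subset $S'$ with $\eps\abs{S}/2 \le \abs{S'} < \eps\abs{S}$. The union of the corresponding levels has measure at least $3\eps/8$ for every $\mu \in M_G(X)$. By (ii), $O$ is subequivalent to this union, and so the action is almost finite.
\end{proof}

\begin{remark}
Freeness plays no role in the proof of (ii), and in (i) and (iii) it enters only through condition (b) of Theorem \ref{Criterion}. In particular, if no nontrivial element of $G$ centralizes a finite index subgroup of $H$, then Theorem \ref{MainThm} holds for all actions, and essential freeness becomes a conclusion. Also, Proposition \ref{OneElement} can be iterated. Thus, for essentially free actions, (i) holds whenever $H$ is joined to $G$ by a well-ordered increasing chain of subgroups, continuous at limit stages, in which each term is s-normal in the next. This covers all infinite subnormal subgroups.
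\end{remark}

\begin{proof}[Proof of Corollaries \ref{FiniteMdim} and \ref{FactorCor}]
For Corollary \ref{FiniteMdim} it remains to check that $\mdim(G \act X) = 0$. Let $d = \mdim(H \act X)$ and let $\cU$ be a finite open cover. Choose $g_1,\dots,g_m$ in distinct left cosets of $H$ and put $\cV = \bigvee_i g_i^{-1}\cU$. There is a nonempty finite set $E \subset H$ with $D(\cV^E) \le (d+1)\abs{E}$. Then $T = \bigsqcup_i g_iE$ satisfies $\cU^T = \cV^E$, so that $D(\cU^T) \le (d+1)\abs{T}/m$.

Let $F \subset G$ be so invariant that $\abs{T^{-1}F} \le 2\abs{F}$. Select each $t \in T^{-1}F$ independently with probability $\sqrt{m}/\abs{T}$. A given point of $F$ lies in none of the selected sets $Tt$ with probability at most $e^{-\sqrt{m}}$. Using subadditivity and taking expectations, we get
\[
\frac{D(\cU^F)}{\abs{F}} \le \frac{2(d+1)}{\sqrt{m}} + e^{-\sqrt{m}}D(\cU).
\]
Since $m$ is arbitrary, the mean dimension is zero.

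In Corollary \ref{FactorCor}, the finite-dimensional factor is almost finite by \cite{GlaLiu26}, and so it has URP and comparison \cite{KerSza20}. The conjunction of these two properties passes to extensions of free actions \cite[Section 3]{Nar24}. Hence $H \act X$ has both, and by Theorem \ref{MainThm} so does $G \act X$. For free actions with URP and comparison, all the stated conclusions are known. The criterion for almost finiteness is \cite[Theorem A]{KerSza20} combined with \cite[Theorem 1.3]{Nar24}, the embedding theorem is \cite[Theorem A]{Nar24}, and the statements about the crossed product are Niu's theorems \cite{Niu22,Niu21} as formulated in \cite[Theorem 1.3]{Nar24}.
\end{proof}

\begin{remark}\label{ExampleRem}
Mean dimension hypotheses alone do not suffice in Theorem \ref{MainThm} or Corollary \ref{FiniteMdim}. Here is a short example in the spirit of the isometric $\Zb$-action of Dranishnikov and Levin \cite{DraLev25}. Let $G = \bigoplus_{i \ge 1} \Zb/2$ act on the product of spheres $X = \prod_{i \ge 1} S^{2^i}$, with the $i$th generator $g_i$ acting antipodally on the $i$th factor. The action is free and isometric, so every infinite subgroup acts with mean dimension zero. We show that $g_1$ is not separable. It follows that the action does not have URP and is not almost finite.

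Given a $g_1$-colouring $U_1,\dots,U_q$, let $u_l$ be the distance to $X \setminus U_l$ and put
\[
f(x) = \sum_{l<l'} \big(u_l(x)u_{l'}(g_1x) - u_{l'}(x)u_l(g_1x)\big).
\]
Then $f \circ g_1 = -f$, and $f(x) \ne 0$ whenever $x$ and $g_1x$ are both coloured. Let $f_k$ be obtained from $f$ by freezing all coordinates after the $k$th. The Fourier coefficients of $f_k$ along the orbits of $(\Zb/2)^k$ form a section of a sum of line bundles over $\prod_{i \le k} \Rb P^{2^i}$, one for each character $\chi$ with $\chi(g_1) = -1$. In terms of the standard generators $t_i$ of the mod $2$ cohomology, the top Stiefel--Whitney class of this sum is
\[
\prod_{I \subset \{2,\dots,k\}} \Big(t_1 + \sum_{i \in I} t_i\Big).
\]
It is nonzero because it contains the monomial $t_1\prod_{i=2}^k t_i^{2^{i-2}}$ exactly once. So $f_k$ vanishes on some orbit. Since $f_k \to f$ uniformly, so does $f$. The closure of that orbit carries an invariant measure, and hence the colouring has defect at least $1/2$.
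\end{remark}

\end{document}
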